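\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\def\cO{\mathcal{O}}
\def\cc{\mathbb{C}}
\def\pp{\mathbb{P}}
\def\zz{\mathbb{Z}}
\def\rr{\mathbb{R}}
\def\pic{\mathrm{Pic}}
\def\sym{\mathrm{Sym}}
\def\dv{\mathrm{div}}
\def\tr{\mathrm{tr}}
\def\ra{\rightarrow}

\title{The number of vanishing thetanulls on a curve of genus six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that the largest number of vanishing thetanulls on a
non-hyperelliptic curve of genus $6$ is $51$, and that a curve which
is neither hyperelliptic nor bielliptic has at most $36$.
\end{abstract}

\section{Introduction}

A smooth complex projective curve $C$ of genus $g$ carries
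$2^{g-1}(2^g+1)$ even theta characteristics. If $C$ is general, none of
them has a nonzero section. An even theta characteristic which does have
one is called a \emph{vanishing thetanull}, because the corresponding
theta constant vanishes at the period matrix of $C$. We write $\nu(C)$ for
the number of vanishing thetanulls. For a hyperelliptic curve it equals
$2^{g-1}(2^g+1)-\binom{2g+1}{g}$ (see \cite{mum2}, chapter IIIa), which is
$364$ in genus $6$.

For the other curves $\nu(C)$ depends on $C$, and one would like to know
how large it can be. In genus $3$, $4$ and $5$ the answer is classical: the
maximum is $0$, $1$ and $10$ respectively. In genus $5$ the vanishing
thetanulls of a non-trigonal curve are the nodes of a plane quintic, and
the value $10$ is reached by the Humbert curves \cite{accola},
\cite{varley}.

The question is taken up for higher genus by Beauville in \cite{beau2}.
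A general bielliptic curve of genus $6$ has $40$ vanishing thetanulls, a fact
which goes back to Accola (see \cite{schneider}, lemma 4.3). By specializing
the branch points, Beauville obtains a curve with $43$, and he expects that
this can be improved. As far as we know this was the largest known value,
and the maximum had not been determined in any genus $g\geq 6$.
We determine it for $g=6$.

\begin{thm} \label{main}
Let $C$ be a smooth non-hyperelliptic complex curve of genus $6$.
\begin{enumerate}
\item If $C$ is not bielliptic, then $\nu(C)\leq 36$.
\item If $C$ is bielliptic, then $40\leq \nu(C)\leq 51$.
\item Let $E$ be any elliptic curve, with origin $o$, and let
$\tau\in E$ be a point of order $11$. The double cover $C \ra E$ defined by
the line bundle $\cO_E(5o)$ and branched at $\tau,2\tau,\dots,10\tau$ is a
non-hyperelliptic curve of genus $6$ with $\nu(C)=51$.
\end{enumerate}
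\end{thm}

In particular the two families of double covers can be recognized by
counting the theta constants which vanish.

\begin{cor}
A curve $C$ of genus $6$ is hyperelliptic if and only if $\nu(C)>51$. It is
bielliptic if and only if $36<\nu(C)\leq 51$.
\end{cor}

Both upper bounds come from systems of equiangular lines with angle
$\arccos\frac15$. Apart from some special cases, a curve of genus $6$ is the
branch curve of a K3 double cover of a quintic del Pezzo surface; this is the
surface used by Artebani and Kond\=o \cite{ak} to study the moduli space.
We show that, with a few controlled exceptions, a vanishing thetanull extends
to a pair of elliptic pencils on the K3 surface. The differences of these pairs
span equiangular lines in a space of dimension at most $15$, so the bound of
van Lint and Seidel \cite{vls} allows only $36$ of them (section 4). On a
bielliptic curve, the vanishing thetanulls beyond the first $40$ correspond to
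partitions of the ten branch points into two halves with prescribed sum
(section 5). These partitions give equiangular lines in dimension $9$. If there
were twelve of them, a determinant estimate would force the branch points into
a coset of a subgroup of order at most $13$, and there a character sum
counts them exactly (section 6).

\section{Notation and preliminaries}

From now on $C$ is a smooth non-hyperelliptic complex curve of genus $6$,
with canonical bundle $\omega$. On surfaces we write line bundles
additively. The determinant of a lattice is the determinant of its Gram matrix.

\subsection{Quadrics of rank three} \label{rankthree}

Let $\kappa$ be a vanishing thetanull. It has degree $5$, so Clifford's
theorem gives $h^0(\kappa)\leq 3$, and hence $h^0(\kappa)=2$. Choose a basis
$s,t$ of $H^0(\kappa)$. The sections
\begin{equation} \label{xi}
x_0=s^2,\qquad x_1=st,\qquad x_2=t^2
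\end{equation}
of $\omega$ are linearly independent. The quadric
$$q_\kappa=x_1^2-x_0x_2\in\sym^2H^0(\omega)$$
has rank $3$ and contains the canonical curve. The span of the $x_i$ is the
smallest subspace $U \subset H^0(\omega)$ with $q_\kappa\in\sym^2U$.

We shall twice use the following remark. Let $x_0,x_1,x_2$ be linearly
independent sections of a line bundle on a smooth projective surface, with
$x_1^2=x_0x_2$. Let $A_0$ and $A_1$ be the divisors of zeros and of poles of the
nonconstant function $x_0/x_1$. Since $x_0/x_2=(x_0/x_1)^2$, we have
\begin{equation} \label{square}
\dv(x_0)=2A_0+Z \qquad\text{with } Z\geq 0 \text{ and } A_0\neq 0.
\end{equation}

\subsection{Curves of genus six}

A \emph{weak del Pezzo surface of degree $5$} is a blow-up $Y$ of $\pp^2$ at four
points, possibly infinitely near, such that $-K_Y$ is nef. We need the
following classical result (see \cite{ah} and \cite{ak}, section 1).

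\begin{prop} \label{classif}
Suppose that $C$ is not trigonal, not bielliptic and not isomorphic to a
plane quintic. Then $C$ is a member of $|-2K_Y|$ for some weak del Pezzo
surface $Y$ of degree $5$.
\end{prop}

By adjunction $-K_Y$ restricts to $\omega$. Since $H^0(K_Y)=H^1(K_Y)=0$, the
restriction map $H^0(Y,-K_Y)\ra H^0(C,\omega)$ is an isomorphism.

\subsection{Equiangular lines}

The next lemma is the relative bound of van Lint and Seidel \cite{vls},
\cite{lemmens}, for the angle which concerns us.

\begin{lem} \label{equi}
Let $v_1,\dots,v_n$ be vectors in a Euclidean space of dimension $d<25$, with
$v_i\cdot v_i=10$ and $v_i\cdot v_j=\pm2$ for $i\neq j$. Then
$$n\leq \frac{24d}{25-d}.$$
In particular $n\leq 11$ if $d\leq 8$, $n\leq 30$ if $d\leq 14$, and
$n\leq 36$ if $d\leq 15$.
\end{lem}

\begin{proof}
The Gram matrix $\Gamma$ has rank at most $d$, so
$(\tr\,\Gamma)^2\leq d\,\tr(\Gamma^2)$ by the Cauchy--Schwarz inequality. We have
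$\tr\,\Gamma=10n$ and $\tr(\Gamma^2)=4n(n+24)$. Hence $25n\leq d(n+24)$.
\end{proof}

\section{Plane quintics and trigonal curves}

We first dispose of two of the cases left out by proposition \ref{classif}.

\begin{lem} \label{quintic}
If $C$ is a plane quintic, then $\nu(C)=0$.
\end{lem}

\begin{proof}
Here $H^0(\omega)$ is the space of conics. Given a vanishing thetanull $\kappa$,
the quartic form $x_1^2-x_0x_2$ vanishes on $C$, so it is zero. By
\eqref{square} the conic $x_0$ is a double line. Hence the divisor of $s$ is a
line section and $\kappa=\cO_C(1)$. But $h^0(\cO_C(1))=3$, a contradiction.
\end{proof}

\begin{lem} \label{trigonal}
If $C$ is trigonal, then $\nu(C)\leq 9$.
\end{lem}

\begin{proof}
Let $T$ be the line bundle of the trigonal pencil and $\kappa$ a vanishing
thetanull. Put $h=h^0(\kappa T^{-1})$. By the base point free pencil trick, the
kernel of
$$H^0(T)\otimes H^0(\kappa)\ra H^0(\kappa T)$$
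has dimension $h$. By Riemann--Roch the target has dimension $3+h$. Thus
$4\leq 3+2h$, so $h\geq1$ and $\kappa=T(D)$ for an effective divisor $D$ of
degree $2$. The divisor $2D$ belongs to $|\omega T^{-2}|$ and determines $\kappa$.
It is therefore enough to bound the number of members of $|\omega T^{-2}|$ which
are divisible by $2$.

This system has degree $4$, and dimension at most $1$ by Clifford's theorem.
We may assume that it is a pencil. If it has a base point $p$, then its moving
part has degree $3$ and must pass through $p$ in any member divisible by $2$.
So there is at most one such member. Otherwise the pencil defines a map
$C\ra\pp^1$ of degree $4$, whose ramification divisor has degree $18$. Each fibre
divisible by $2$ contributes at least $2$ to this degree.
\end{proof}

\section{Curves on a quintic del Pezzo surface}

In this section $C$, $Y$ are as in proposition \ref{classif}. We put $L=-K_Y$ and
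choose an equation $f\in H^0(Y,2L)$ of $C$. Let $\rho:S\ra Y$ be the double cover
$w^2=f$, and let $\sigma$ be its involution. Then $S$ is a K3 surface. The class
$H=\rho^*L$ satisfies $H^2=10$, and we identify $C$ with the ramification curve
$\{w=0\}\in|H|$.

Consider the space
$$N=\{v\in\pic(S)\otimes\rr \ | \ \sigma^*v=-v\}.$$
It is orthogonal to the $5$-dimensional space $\rho^*\pic(Y)\otimes\rr$, which
contains $H$. By the Hodge index theorem $N$ is negative definite. Since the Picard
number of $S$ is at most $20$, we have
\begin{equation} \label{dimN}
\dim N\leq 15 .
\end{equation}

Let $\kappa$ be a vanishing thetanull. We regard the sections \eqref{xi} as
elements of $H^0(Y,L)$. Then $x_1^2-x_0x_2$ is a section of $2L$ vanishing on $C$, so
$$x_1^2-x_0x_2=cf \qquad\text{for some } c\in\cc .$$
We say that $\kappa$ is of the \emph{first kind} if $c\neq0$, and of the
\emph{second kind} if $c=0$.

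\subsection{Thetanulls of the first kind}

\begin{lem} \label{pencils}
Let $\kappa$ be of the first kind. There is a line bundle $F_\kappa$ on $S$ such
that
\begin{enumerate}
\item $F_\kappa$ and $H-F_\kappa$ are each generated by two global sections,
\item $\sigma^*F_\kappa=H-F_\kappa$,
\item $F_\kappa$ and $H-F_\kappa$ both restrict to $\kappa$ on $C$.
\end{enumerate}
\end{lem}

\begin{proof}
After rescaling $s$ we may assume that $c=1$. The $x_i$ have no common zero on $Y$,
because $f$ would vanish to order two at such a point, whereas $C$ is smooth.
Consider the homomorphism
$$M=\begin{pmatrix} x_0 & x_1+w\\ x_1-w & x_2\end{pmatrix}:\
\cO_S^{\oplus2}\longrightarrow H^{\oplus 2}.$$
Its determinant is $w^2-f=0$, and it vanishes nowhere. So it has rank one at
every point, and its image is a line subbundle $F_\kappa \subset H^{\oplus 2}$,
generated by two sections. The image of the transposed matrix is then isomorphic to
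$H-F_\kappa$. Since the transpose of $M$ is $\sigma^*M$, we obtain 1 and 2.

On $C$ the matrix $M$ is the product of the column $(s,t)$ and the row $(s,t)$.
The sections $s,t$ have no common zero, so the image of $M|_C$ is $\kappa$. Finally
$H-F_\kappa$ restricts to $\omega\kappa^{-1}=\kappa$.
\end{proof}

We put $v_\kappa=2F_\kappa-H$. By assertion 2 this class lies in $N$.

\begin{prop} \label{angles}
If $\kappa\neq\kappa'$ are of the first kind, then
$$v_\kappa^2=-10,\qquad v_\kappa\cdot v_{\kappa'}=\pm2 .$$
\end{prop}

\begin{proof}
Write $F=F_\kappa$. It is the pull-back of $\cO(1)$ under a morphism $S\ra\pp^1$,
so $F^2=0$. Moreover $F\cdot H=\deg\kappa=5$. This gives $v_\kappa^2=-10$.

Let $F'$ be either $F_{\kappa'}$ or $H-F_{\kappa'}$. We claim that
$F\cdot F'\geq2$. A general fibre of our morphism is smooth with trivial normal
bundle, so by adjunction it is a disjoint union of curves of genus $1$. On each of
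them $F'$ is globally generated, and thus has degree $0$ or at least $2$.
Hence $F\cdot F'$ is $0$ or at least $2$. If it were $0$, then $F-F'$ would be
orthogonal to $H$ and of square $0$. By the Hodge index theorem $F=F'$, since
numerical and linear equivalence agree on a K3 surface. Restricting to $C$ would give
$\kappa=\kappa'$. This proves the claim.

The two numbers $F\cdot F_{\kappa'}$ and $F\cdot(H-F_{\kappa'})$ add up to $5$, so
they are $2$ and $3$ in some order. We conclude that
$v_\kappa\cdot v_{\kappa'}=4F\cdot F_{\kappa'}-10=\pm2$.
\end{proof}

\subsection{Thetanulls of the second kind}

\begin{lem} \label{second}
There are at most $5$ vanishing thetanulls of the second kind. If there is at least
one, then $Y$ contains a smooth rational curve disjoint from $C$.
\end{lem}

\begin{proof}
Let $\kappa$ be of the second kind. By \eqref{square} we can write $L=2A+Z$, where
$A$ is the class of the divisor of zeros of $x_0/x_1$ and $Z$ is effective. As $L$ is
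nef and $L^2=5$, we have $L\cdot A\leq2$. The function $x_0/x_1$ restricts on $C$ to
$s/t$, whose degree is therefore at most $C\cdot A=2L\cdot A\leq4$. Since $C$ is
neither hyperelliptic nor trigonal, equality holds. Thus $L\cdot A=2$, and $A|_C$ is
the moving part of $|\kappa|$. The divisors of zeros and poles of $x_0/x_1$ have no
common component, so $A^2\geq0$. The Hodge index theorem gives $5A^2\leq4$. Hence
$A^2=0$.

We have $\kappa=A|_C(p)$ for a point $p$ with $\cO_C(2p)=\omega\otimes(A|_C)^{-2}$.
As $C$ is not hyperelliptic, $A$ determines $p$, and hence $\kappa$. Write
$A=dh-\sum_{i=1}^4m_ie_i$ in the standard basis of $\pic(Y)$, so that
$L=3h-\sum e_i$. Then $\sum m_i=3d-2$ and $\sum m_i^2=d^2$. The Cauchy--Schwarz
inequality gives $(3d-2)^2\leq4d^2$, so $d$ is $1$ or $2$. The only solutions are the
five classes $h-e_i$ and $2h-\sum e_i$. This proves the first assertion.

Next, $L\cdot Z=1$ and $Z^2=(L-2A)^2=-3$. If $L$ had positive degree on every
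component of $Z$, then $Z$ would be reduced and irreducible, and adjunction would give
$Z^2\geq-1$. So some component $\Delta$ of $Z$ satisfies $L\cdot\Delta=0$. By the Hodge
index theorem and adjunction, $\Delta$ is a smooth rational curve of square $-2$. It is
disjoint from $C$ because $C\cdot\Delta=0$.
\end{proof}

\subsection{The bound}

\begin{prop} \label{delpezzo}
We have $\nu(C)\leq36$.
\end{prop}

\begin{proof}
We change the sign of the intersection form on $N$ to make it Euclidean. If all
vanishing thetanulls are of the first kind, the bound follows from \eqref{dimN},
proposition \ref{angles} and lemma \ref{equi}.

Otherwise let $\Delta$ be the curve provided by lemma \ref{second}. Its inverse
image in $S$ is a disjoint union of two smooth rational curves $\Delta_1,\Delta_2$,
exchanged by $\sigma$. The class $\Delta_1-\Delta_2$ lies in $N$ and has square $-4$.
Let $\kappa$ be of the first kind. The classes $F_\kappa$ and $H-F_\kappa$ are nef and
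$H\cdot\Delta_i=0$, so $F_\kappa\cdot\Delta_i=0$. Hence all the $v_\kappa$ are
orthogonal to $\Delta_1-\Delta_2$, and they span a space of dimension at most $14$.
By lemma \ref{equi} there are at most $30$ of them. In this case $\nu(C)\leq30+5$.
\end{proof}

\section{Bielliptic curves}

Let $\pi:C\ra E$ be a double cover of an elliptic curve. It is determined by its
branch divisor $B=b_1+\dots+b_{10}$ and a line bundle $\delta$ of degree $5$ with
$\delta^2=\cO_E(B)$. Let $r_i$ be the point above $b_i$. For
$I\subset\{1,\dots,10\}$ we put $B_I=\sum_{i\in I}b_i$ and $R_I=\sum_{i\in I}r_i$, and
we write $I^c$ for the complement of $I$. We have
\begin{equation} \label{push}
\pi_*\cO_C(R_I)=\cO_E\oplus\delta^{-1}(B_I),\qquad \omega=\pi^*\delta,\qquad
H^0(\omega)=H^0(E,\delta)\oplus\cc w,
\end{equation}
where $\dv(w)=r_1+\dots+r_{10}$. The last decomposition is the decomposition into
eigenspaces for the covering involution. The map $\pi^*$ is injective on $\pic(E)$,
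since $\pi$ is ramified.

By the Castelnuovo--Severi inequality, a map $C\ra\pp^1$ of degree $e$ which does
not factor through $\pi$ satisfies $6\leq2+(e-1)$. So every nonconstant map
$C \ra \pp^1$ of degree at most $4$ factors through $\pi$ and has degree $4$. In
particular a bielliptic curve of genus $6$ is never hyperelliptic.

We call a subset $I$ \emph{balanced} if $B_I\in|\delta|$. Then $|I|=5$, and $I^c$ is
balanced too. Let $m$ be the number of unordered pairs $\{I,I^c\}$ of balanced
subsets. The thetanulls listed in the next proposition are those which occur in
\cite{beau2}; what we need is that there are no others.

\begin{prop} \label{biell}
The vanishing thetanulls of $C$ are
\begin{enumerate}
\item the $40$ line bundles $\pi^*\alpha(r_i)$, where $\alpha^2=\delta(-b_i)$,
\item the $m$ line bundles $\cO_C(R_I)=\cO_C(R_{I^c})$, where $I$ is balanced.
\end{enumerate}
They are pairwise distinct, so that $\nu(C)=40+m$.
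\end{prop}

\begin{proof}
By \eqref{push}, each of these line bundles is a theta characteristic with $h^0=2$.
In case 1 the pencil is $\pi^*|\alpha|+r_i$, from which one recovers $i$ and $\alpha$.
In case 2 the function $w/\ell$, where $\ell\in H^0(E,\delta)$ has divisor $B_I$, shows
that $R_I\sim R_{I^c}$. So the pencil has no base point, and its members are pairwise
disjoint. Therefore it determines the pair $\{I,I^c\}$. It remains to show that every
vanishing thetanull $\kappa$ is in the list.

Suppose first that $|\kappa|$ has a base point. Its moving part has degree at most $4$,
so $\kappa=\pi^*\alpha(p)$ with $\deg\alpha=2$ and $p\in C$. Write
$\delta\alpha^{-2}=\cO_E(b)$. Then $2p\sim\pi^*b$, and as $C$ is not hyperelliptic
these divisors are equal. So $p$ is a ramification point, and we are in case 1.

Suppose now that $|\kappa|$ has no base point. Write the quadric of section
\ref{rankthree} as
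$$q_\kappa=aw^2+w\ell+q_0,\qquad a\in\cc,\quad \ell\in H^0(E,\delta),\quad
q_0\in\sym^2H^0(E,\delta).$$
The sections $w\ell$ and $aw^2+q_0$ of $\omega^2$ lie in different eigenspaces. So
both vanish, and $\ell=0$. If $a=0$, then the $x_i$ lie in $H^0(E,\delta)$, and the
function $s/t=x_0/x_1$ factors through $\pi$. This is impossible, as its degree is $5$.
Hence $a\neq0$ and $q_0$ has rank $2$, so that
$$q_\kappa=a(w^2-\ell_1\ell_2),\qquad \ell_1,\ell_2\in H^0(E,\delta).$$
The relation $w^2=\ell_1\ell_2$ on $C$ shows that $\dv(\ell_1)=B_I$ and
$\dv(\ell_2)=B_{I^c}$ for a balanced subset $I$. Each of the functions $s/t$ and
$w/\ell_1$ is the composite of the map from $C$ to the conic $q_\kappa=0$ with an
isomorphism of this conic onto $\pp^1$. So they define the same line bundle. The
divisor of $w/\ell_1$ is $R_{I^c}-R_I$, whence $\kappa=\cO_C(R_I)$.
\end{proof}

\section{Balanced partitions of ten points}

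We now fix an origin on $E$ and use the group law. The line bundle $\delta$ corresponds
to a point $d\in E$ with $2d=\sum b_i$, and a subset $I$ with five elements is balanced
if and only if $\sum_{i\in I}b_i=d$. Changing the origin replaces $b_i$ and $d$ by
$b_i+x$ and $d+5x$, for some $x\in E$. The aim of this section is the following result.

\begin{prop} \label{eleven}
We have $m\leq11$.
\end{prop}

Let $G\subset E$ be the subgroup generated by the differences $b_i-b_j$. The
proposition follows at once from lemmas \ref{small} and \ref{count} below.

\subsection{Reduction to small groups}

\begin{lem} \label{small}
If $m\geq12$, then $G$ is finite of order at most $13$.
\end{lem}

\begin{proof}
Consider the root lattice $A_9=\{x\in\zz^{10}\ |\ \sum x_i=0\}$, of determinant $10$,
and the surjection
$$\phi:A_9\ra G,\qquad x\mapsto\sum x_ib_i.$$
For a balanced subset $I$ put $v_I=1_I-1_{I^c}$, where $1_I \in \zz^{10}$ is the
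indicator vector of $I$. Then $v_I\cdot v_I=10$. Let $J\neq I,I^c$ be another balanced
subset. Since the $b_i$ are distinct, neither $J$ nor $J^c$ meets $I$ in exactly four
elements. So $|I\cap J|$ is $2$ or $3$, and
$$v_I\cdot v_J=4|I\cap J|-10=\pm2 .$$
Moreover the vectors $\frac12(v_I-v_J)=1_I-1_J$ and $\frac12(v_I+v_J)=1_I-1_{J^c}$ lie
in $\ker\phi$.

Choose twelve such vectors $v_1,\dots,v_{12}$, coming from different partitions. By
lemma \ref{equi} they span the $9$-dimensional space $A_9\otimes\rr$. Define
$$V:\rr^{12}\ra A_9\otimes\rr,\qquad V(c)=\sum c_iv_i,$$
and let $D_{12}\subset\zz^{12}$ be the sublattice on which $\sum c_i$ is even. The
lattice $\Lambda=\frac12V(D_{12})$ is generated by the vectors $\frac12(v_i\pm v_j)$,
$i \neq j$. So it has finite index in $A_9$ and is contained in $\ker\phi$. Hence
$|G|\leq[A_9:\Lambda]$.

Let us compute this index. The lattice of relations $R=\zz^{12}\cap\ker V$ is primitive
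of rank $3$. Therefore the orthogonal projection of $\zz^{12}$ onto $R^\perp$ is a
lattice of determinant $1/\det R$. It follows that $V(\zz^{12})$ has determinant
$P/\det R$, where $P$ is the product of the nine nonzero eigenvalues of the Gram matrix
$(v_i\cdot v_j)$. All coordinates of the $v_i$ are odd, so $R\subset D_{12}$. Thus
$\Lambda$ has index $2$ in $\frac12V(\zz^{12})$, and
\begin{equation} \label{index}
[A_9:\Lambda]^2=\frac{\det\Lambda}{10}=\frac{P}{10\cdot4^8\cdot\det R}.
\end{equation}

The nine eigenvalues are positive and add up to $120$, so $P\leq(40/3)^9$. To bound
$\det R$, take a nonzero $c\in R$ and an index $i$ with $|c_i|$ maximal. The equation
$v_i\cdot V(c)=0$ gives $10|c_i|\leq2\sum_{j\neq i}|c_j|$. So $c$ has at least six
nonzero coordinates, and $c\cdot c\geq6$. By Gauss's theorem (see \cite{cs}, chapter 1),
a positive definite lattice of rank $3$ and minimal norm $\mu$ has determinant at least
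$\mu^3/2$. Hence $\det R\geq108$. Substituting in \eqref{index}, we obtain
$$|G|^2\leq\frac{(40/3)^9}{10\cdot4^8\cdot108}=\frac{10^8}{3^{12}},\qquad
\text{that is,}\qquad |G|\leq\frac{10000}{729}<14 . \qedhere$$
\end{proof}

\subsection{Groups of order at most thirteen}

\begin{lem} \label{count}
If $|G|\leq13$, then $m\leq11$.
\end{lem}

\begin{proof}
We may assume that $m\geq1$. Taking $b_1$ as origin, all the $b_i$ lie in $G$, and so
does $d$. In particular $|G|\geq10$. If $|G|=10$, then the $b_i$ exhaust
$G\cong\zz/10$, and their sum $5$ cannot be equal to $2d$. So $|G|=10+k$ with
$1\leq k\leq3$. Let $a_1,\dots,a_k$ be the elements of $G$ other than the $b_i$.

For a character $\chi$ of $G$, of order $n$, let $c(\chi)$ be the coefficient of $z^5$ in
$$\prod_{i=1}^{10}\bigl(1+\chi(b_i)z\bigr)=
\frac{\bigl(1-(-z)^n\bigr)^{|G|/n}}{\prod_{j=1}^k\bigl(1+\chi(a_j)z\bigr)} .$$
The trivial character has $c(1)=\binom{10}{5}=252$. There are $2m$ balanced subsets, so
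the orthogonality relations give
\begin{equation} \label{fourier}
2m\,|G|=\sum_\chi\overline{\chi(d)}\,c(\chi).
\end{equation}

\medskip\noindent
a) \emph{$|G|$ is $11$ or $13$.} Every $\chi\neq1$ has order $|G|>5$. Hence
$c(\chi)=-\sum\chi(a_{j_1}+\dots+a_{j_5})$, the sum being taken over the
$\binom{k+4}{5}$ sequences $j_1\leq\dots\leq j_5$. Let $\lambda$ be the number of these
sequences with $a_{j_1}+\dots+a_{j_5}=d$. Then \eqref{fourier} becomes
$$2m=\frac{252+\binom{k+4}{5}}{|G|}-\lambda .$$
The right hand side is $23-\lambda$ for $|G|=11$ and $21-\lambda$ for $|G|=13$. In both
cases $m\leq11$.

\medskip\noindent
b) \emph{$|G|=12$.} Let $\Sigma$ be the sum of all elements of $G$. We have $\Sigma=0$
if $G\cong\zz/2\times\zz/6$, and $\Sigma=6$ if $G\cong\zz/12$. In both cases
$a_1+a_2=\Sigma-2d$ lies in $2G$. After moving the origin inside $G$ we may assume that
$a_1=a$ and $a_2=-a$. Then $2a\neq0$ and $2d=\Sigma$.

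Put $u=\chi(a)+\overline{\chi(a)}$ and $(1+uz+z^2)^{-1}=\sum U_jz^j$, so that
$$U_1=-u,\quad U_2=u^2-1,\quad U_3=-u^3+2u,\quad U_5=-u^5+4u^3-3u .$$
We find the following values.
$$\begin{array}{c|c|l}
\text{order of }\chi & c(\chi) & \text{value}\\ \hline
2 & U_5-6U_3+15U_1 & -12\chi(a)\\
3 & U_5+4U_2 & 6 \text{ if } \chi(a)=1, \text{ and } 0 \text{ otherwise}\\
6 & U_5 & -6\chi(a) \text{ if } \chi(a)=\pm1, \text{ and } 0 \text{ otherwise}
\end{array}$$

Suppose that $G\cong\zz/2\times\zz/6$. Since $2a\neq0$, the order of $a$ is divisible by
$3$, and the characters of order $3$ and $6$ contribute nothing. We are left with
$2m=21-\sum\chi(a+d)$, summed over the three characters of order $2$. This sum is $3$ or
$-1$, so $2m\leq22$.

Suppose that $G=\zz/12$. Then $d=\pm3$. If $\chi$ has order $4$ or $12$, then
$\chi(d)=\pm\sqrt{-1}$ and $c(\chi)=c(\overline\chi)$, so the terms of $\chi$ and
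$\overline\chi$ in \eqref{fourier} cancel. For $\chi$ of order $2$, $3$, $6$ we have
$\chi(d)=-1$, $1$, $-1$ respectively. If $3$ does not divide $a$, we obtain
$2m=21+(-1)^a\leq22$. If $3$ divides $a$, then $a=\pm3$, and we obtain
$24m=252-12+12-12$, that is, $2m=20$.
\end{proof}

\section{Proof of theorem \ref{main}}

If $C$ is not bielliptic, then it is a plane quintic, or it is trigonal, or proposition
\ref{classif} applies to it. Assertion 1 therefore follows from lemma \ref{quintic},
lemma \ref{trigonal} and proposition \ref{delpezzo}. Assertion 2 follows from
propositions \ref{biell} and \ref{eleven}.

For assertion 3, put $b_i=i\tau$. The sum of these points is $55\tau=0$, so
$\delta=\cO_E(5o)$ is a square root of $\cO_E(B)$. The double cover has genus $6$, and it
is not hyperelliptic by section 5. A subset of $\{1,\dots,10\}$ with five elements is
balanced if and only if the sum of its elements is divisible by $11$. This sum lies
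between $15$ and $40$, so it is $22$ or $33$, and taking complements exchanges the two
values. The subsets with sum $22$ are
$$\begin{array}{llll}
\{1,2,3,6,10\}, & \{1,2,3,7,9\}, & \{1,2,4,5,10\}, & \{1,2,4,6,9\},\\
\{1,2,4,7,8\}, & \{1,2,5,6,8\}, & \{1,3,4,5,9\}, & \{1,3,4,6,8\},\\
\{1,3,5,6,7\}, & \{2,3,4,5,8\}, & \{2,3,4,6,7\}. &
\end{array}$$
Hence $m=11$, and $\nu(C)=51$ by proposition \ref{biell}. \qed

\section{Final remarks}

{\bf 1.} The number $\nu(C)$ measures the failure of surjectivity of a multiplication
map. By the addition formula, $\sym^2H^0(JC,2\Theta)$ has a basis indexed by the even
theta characteristics, whose elements map to the functions
$\theta[\kappa](0)\,\theta[\kappa](2z)$ in $H^0(JC,4\Theta)$ (see \cite{mum1},
\cite{beau1}). The functions $\theta[\kappa](2z)$ are linearly independent, so the kernel
has dimension $\nu(C)$. Theorem \ref{main} thus gives

\begin{cor}
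The Kummer variety in $\pp^{63}$ of the Jacobian of a non-hyperelliptic curve of genus
$6$ lies on at most $51$ linearly independent quadrics, and this bound is attained.
\end{cor}

\bigskip
\noindent
{\bf 2.} The elliptic curve in assertion 3 of the theorem is arbitrary, so the maximum is
reached on a one-parameter family of curves. Case b) of lemma \ref{count} produces other
such families. For instance, one may take as branch points the elements other than $\pm2$
of a subgroup $\zz/12\subset E$, with $d=3$.

\bigskip
\noindent
{\bf 3.} We do not know whether the bound $36$ for curves which are not bielliptic is
attained. By section 4, such a curve would lie on a smooth del Pezzo surface, and its K3
double cover would have Picard number $20$. Our method relies on the del Pezzo surface,
which is particular to genus $6$, and it leaves Beauville's question open for $g\geq7$.

\begin{thebibliography}{999999}

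\bibitem[A]{accola} R.D.M. Accola: Some loci of Teichm\"uller space for genus five
defined by vanishing theta nulls, in Contributions to Analysis, Academic Press,
New York (1974), 11--18

\bibitem[AH]{ah} E. Arbarello, J. Harris: Canonical curves and quadrics of rank $4$,
Compositio Math. 43 (1981), 145--179

\bibitem[AK]{ak} M. Artebani, S. Kond\=o: The moduli of curves of genus six and K3
surfaces, Trans. Amer. Math. Soc. 363 (2011), 1445--1462; arXiv:0808.0294

\bibitem[B1]{beau1} A. Beauville: Fibr\'es de rang $2$ sur une courbe, fibr\'e
d\'eterminant et fonctions th\^eta II, Bull. Soc. Math. France 119 (1991), 259--291

\bibitem[B2]{beau2} A. Beauville: Vanishing thetanulls on curves with involutions,
Rend. Circ. Mat. Palermo 62 (2013), 61--66; arXiv:1206.5411

\bibitem[CS]{cs} J.H. Conway, N.J.A. Sloane: Sphere Packings, Lattices and Groups,
third edition, Springer 1999

\bibitem[LS]{lemmens} P.W.H. Lemmens, J.J. Seidel: Equiangular lines, J. Algebra 24
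(1973), 494--512

\bibitem[vLS]{vls} J.H. van Lint, J.J. Seidel: Equilateral point sets in elliptic
geometry, Indag. Math. 28 (1966), 335--348

\bibitem[M1]{mum1} D. Mumford: On the equations defining abelian varieties I,
Invent. Math. 1 (1966), 287--354

\bibitem[M2]{mum2} D. Mumford: Tata Lectures on Theta II, Progress in Math. 43,
Birkh\"auser 1984

\bibitem[S]{schneider} O. Schneider: Vanishing thetanulls and hyperelliptic curves,
arXiv:math/0210196

\bibitem[V]{varley} R. Varley: Weddle's surfaces, Humbert's curves, and a certain
$4$-dimensional abelian variety, Amer. J. Math. 108 (1986), 931--951

\end{thebibliography}
\end{document}
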